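\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\PR}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{Optimal Monotone Search in Small Worlds\\ over Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A grid with one suitably distributed random shortcut per vertex can
  be searched in a polylogarithmic number of steps, each of which
  brings the message closer to its target. For general graphs on $n$
  vertices this is impossible: an example of Fraigniaud, Lebhar and
  Lotker requires $2^{\Omega(\sqrt{\log n})}$ such steps, however the
  shortcuts are chosen. The best known upper bound, due to Fraigniaud
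  and Giakkoupis, is $2^{(\log n)^{1/2+o(1)}}$.

  We determine the order of the exponent. Every connected graph can be
  given one independent random shortcut per vertex so that a memoryless
  decentralized rule, which decreases the distance to the target in
  every step, takes $2^{O(\sqrt{\log n})}$ steps in expectation. We
  also find the corresponding trade-off for any number of shortcuts per
  vertex.
\end{abstract}

\section{Introduction}

In Milgram's experiment \cite{milgram}, people passed a letter toward a
stranger by handing it to an acquaintance who seemed closer to the
addressee. Kleinberg \cite{kleinberg} modeled this with a grid, which
everyone knows, and random long-range edges, or shortcuts, each known
only to its owner. For the right distribution of shortcuts, a message
that always moves to the contact nearest the target arrives after
$O(\log^2 n)$ steps on average.

The model makes sense with any connected graph in place of the grid.
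Duchon, Hanusse, Lebhar and Schabanel \cite{duchon} asked whether every
graph can be made searchable in this way. If searchable means
polylogarithmic time, the answer is no \cite{fll}. This leaves the
problem of finding the search time that can be guaranteed in all
graphs.

\subsection{Motivation}

Call a route \emph{monotone} if every step strictly decreases the
distance to the target in the base graph. Some such restriction is
needed for the problem to have content, since a rule that may move away
from the target can treat the shortcuts as an overlay network and
disregard distances. Greedy routing is monotone, and the lower bound of
Fraigniaud, Lebhar and Lotker \cite{fll}, of order $2^{\sqrt{\log n}}$,
uses no other property of it.

Fraigniaud and Giakkoupis \cite{fg} came close to that bound, with a
monotone rule that takes $2^{(\log n)^{1/2+o(1)}}$ steps in every
suitably augmented graph. The ratio between the two exponents is
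unbounded, so the true answer could have been larger than every power
of the lower bound. We show that the lower bound has the right
exponent, up to a constant factor.

\subsection{Contribution}

Our results are the following. Logarithms are to base 2, except for
$\ln$.
\begin{enumerate}
\item For every connected graph we give an augmentation with one
  shortcut per vertex, and a memoryless monotone rule, with expected
  search time $2^{O(\sqrt{\log n})}$. The worst-case time for monotone
  search is therefore $2^{\Theta(\sqrt{\log n})}$.
\item With $q$ shortcuts per vertex, we show that the worst-case time
  is $2^{\Theta(\lambda)}$ up to a factor $O(\log n)$, where
  \begin{equation}\label{eq:lambda}
    \lambda=\frac{\log n}{\log q+\sqrt{\log n}} .
  \end{equation}
\item It follows that $n^{\Theta(1/\log\log n)}$ shortcuts per vertex
  are necessary and sufficient for polylogarithmic monotone search in
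  all graphs, and that $n^{\varepsilon}$ shortcuts give $O(\log n)$
  steps for every fixed $\varepsilon>0$.
\end{enumerate}
Like the rule of \cite{fg}, ours may decline a shortcut that would
bring the message closer. We claim no upper bound for unmodified greedy
routing.

\subsection{Previous Work}

Polylogarithmic greedy routing is possible in graphs of moderate growth
\cite{duchon}, of small doubling dimension \cite{slivkins}, and with an
excluded minor \cite{ag}. For arbitrary graphs, Fraigniaud, Gavoille,
Kosowski, Lebhar and Lotker \cite{fgkll} obtained $\tilde O(n^{1/3})$
greedy steps. The bound of \cite{fg} comes from a variant of greedy
routing that uses a distant contact only when it makes enough progress.
Fraigniaud and Gavoille \cite{fgav} reach polylogarithmic time by
routing greedily in a semimetric of stretch $O(\log n)$, but those
routes need not be monotone for the graph distance.

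We use three familiar ideas. The first is that a ball cannot grow
quickly at too many scales, as in the sparse partitions of Awerbuch and
Peleg \cite{ap}. The second is to sample shortcuts from balls of
geometrically increasing radii, as in \cite{slivkins,fgkll}. The third
is to reach a vertex by matching its random label one symbol at a time,
which is due to Plaxton, Rajaraman and Richa \cite{prr}. What is new
here is a way to carry out such prefix routing in an arbitrary graph
while the distance to the target keeps falling, and a way to join the
resulting moves without recursion.

\section{Monotone Search}

Let $G$ be a connected, undirected, unweighted graph on a set $V$ of
$n\ge2$ vertices. Write $d$ for its distance and $B(v,r)$ for the
closed ball of radius $r$ about $v$. An \emph{augmentation} gives each
vertex $u$ a probability distribution $\varphi_u$ on $V$. The vertex
draws $q\ge1$ samples from $\varphi_u$ and receives a directed shortcut
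to each. All samples are independent. The \emph{contacts} of $u$ are
its neighbors in $G$ and the endpoints of its shortcuts.

A routing rule moves a message from a source $s$ to a target $t$, each
time to a contact of the current vertex. As in \cite{kleinberg}, it is
\emph{decentralized} if its decisions depend only on $G$, the
distributions, the target, and the vertices visited so far together
with their shortcuts. It is \emph{memoryless} if, of the visited
vertices, it looks only at the current one.

Let $\tau(G,q)$ be the infimum, over augmentations and monotone
decentralized rules, of the largest expected number of steps between
two vertices. Let $\tau(n,q)$ be the maximum of $\tau(G,q)$ over graphs
with $n$ vertices.

The rule that we analyze remembers its source and follows a plan. This
memory can always be removed.

\begin{lemma}\label{le:memory}
  For every augmentation there is a memoryless monotone rule which, for
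  all $s$ and $t$, is at least as fast in expectation as every monotone
  decentralized rule.
\end{lemma}

\begin{proof}
  Put $U_t(t)=0$ and, in order of increasing $d(u,t)$,
  \[
    U_t(u)=1+\E\min\{U_t(z): z\text{ is a contact of }u,\
    d(z,t)<d(u,t)\}.
  \]
  When a monotone decentralized rule arrives at $u$, the shortcuts of
  $u$ and of all vertices closer to $t$ are independent of what it has
  seen before. By induction on $d(u,t)$, it needs at least $U_t(u)$
  further steps in expectation. The rule that always moves to a contact
  attaining the minimum needs exactly $U_t(u)$.
\end{proof}

\section{The Augmentation}

The construction depends on an integer $k$ with $1\le k\le\sqrt{\log
n}$. For one shortcut per vertex we will take $k=\lfloor\sqrt{\log
n}\rfloor$. Set
\[
  K=\lceil n^{1/k}\rceil,\qquad m=4k,\qquad J=\lceil\log n\rceil,\qquad
  Q=36\cdot64^{4m}K,\qquad \Lambda=80\ln n,
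\]
\[
  p=\frac{1}{6Q\Lambda K\cdot k(J+1)^2},\qquad
  W=\Big\lceil\frac{2\ln n}{pq}\Big\rceil,\qquad
  \rho_i=4W\cdot64^i\quad(i\ge0).
\]
Here $p$ will bound from below the chance that a shortcut is useful,
and $W$ is how long we will wait for one. We have $2^k\le K$ and $n\le
K^k\le n^2$, and so $\log n\le k\log K\le K^2$. These inequalities give
$1/p\le K^{122}$ and
\begin{equation}\label{eq:W}
  W\le\lceil K^{125}/q\rceil .
\end{equation}

Let $X_{-1}=V$. For $i\ge0$, let $X_i$ be a maximal subset of $X_{i-1}$
whose points are at pairwise distance at least $\rho_i$. Every vertex
is within $\rho_0+\dots+\rho_i<2\rho_i$ of $X_i$. We call the points of
$X_0$ \emph{sites}, and fix a nearest site $\pi(u)$ for each vertex
$u$. Then $d(u,\pi(u))<\rho_0$, and if $x$ is a site with $d(u,x)<W$
then $\pi(u)=x$.

Each site gets a \emph{label}, which is a word of length $k$ over an
alphabet of size $K$. For a set $F$ of sites and a word $w$, let $F[w]$
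be the set of sites in $F$ whose label begins with $w$. A \emph{slab}
is a set of the form
\[
  \{x\in X_i\cap B(v,r):\alpha\le d(x,t)\le\beta\},
  \qquad 0\le i\le J,\quad v,t\in V,
\]
for some $r$, $\alpha$ and $\beta$. In particular $X_i\cap B(v,r)$ is a
slab.

\begin{lemma}\label{le:labels}
  The labels can be chosen so that for every slab $F$ and every word
  $w$ of length $a<k$, with $\mu=|F|K^{-a}$,
  \[
    |F[w]|\le3\max\{\mu,\Lambda\},\qquad\text{and}\qquad
    |F[w]|\ge\mu/2\ \text{ if }\mu\ge\Lambda .
  \]
\end{lemma}

\begin{proof}
  Choose the labels independently and uniformly. Then $Z=|F[w]|$ is
  binomial with mean $\mu$, and
  $\PR(Z>2\mu+\Lambda)\le e^{-2\mu-\Lambda}\,\E e^Z\le e^{-\Lambda}$.
  If $\mu\ge\Lambda$, Chernoff's bound gives $\PR(Z<\mu/2)\le
  e^{-\Lambda/8}=n^{-10}$. There are at most $(J+1)n^5\le n^6$ nonempty
  slabs and at most $K^k\le n^2$ words. So the probability of any
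  violation is at most $2n^{-2}<1$.
\end{proof}

Fix such labels from now on. The only remaining randomness is in the
shortcuts.

\begin{algorithm}\label{alg:main}
  A vertex $u$ samples from $\varphi_u$ as follows.
  \begin{enumerate}
  \item Choose $i,j\in\{0,\dots,J\}$ and $a\in\{0,\dots,k-1\}$
    independently and uniformly.
  \item Let $x=\pi(u)$, and let $w$ be the first $a$ symbols of the
    label of $x$.
  \item Return a uniform element of the \emph{pool} $(X_i\cap
    B(x,36\rho_j))[w]$, or $u$ itself if the pool is empty.
  \end{enumerate}
\end{algorithm}

\section{Analysis}

An example shows what the labels are for. Suppose the shortest path
runs through a hub at which very many long paths meet. A random
shortcut is unlikely to guess which of them leads to the target. The
message could slow down, pass through the hub, and gradually speed up
again, but this costs a logarithmic factor, and such obstacles may be
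nested inside each other.

Instead we act while the message is still some way from the hub. At
that time all vertices near the hub, including those on the wrong
paths, are closer to the target than the message is. We descend through
them, matching in each jump one more symbol of the label of a site on
the far side. We will show that this is possible around every vertex,
at a suitable radius, and then that such leaps can be chained.

\subsection{Notation}

Fix the target $t$, and call $f(u)=d(u,t)$ the \emph{height} of $u$.
Note that $|f(u)-f(v)|\le d(u,v)$. For a vertex $v$ and $0\le i<j$ put
\[
  N_v(i,j)=|X_i\cap B(v,\rho_j)| .
\]
This number lies between $1$ and $n$. It is non-increasing in $i$ and
non-decreasing in $j$. For $1\le i<j$, the pair $(i,j)$ is \emph{good}
at $v$ if
\[
  N_v(i-1,j+1)\le K\,N_v(i,j).
\]
For an integer $h\ge m$, we call $\rho_j$ a \emph{regular radius of
level $h$} at $v$ if $h<j\le h+m$ and $(i,j)$ is good at $v$ for at
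least $2k$ values of $i$ with $h-m<i\le h$.

\subsection{Regular Radii}

\begin{lemma}\label{le:regular}
  Every vertex has a regular radius of every level $h\ge m$.
\end{lemma}

\begin{proof}
  Consider the $m^2$ pairs with $h-m<i\le h<j\le h+m$. The ratios
  $N_v(i-1,j+1)/N_v(i,j)$ are all at least 1. Along each of the $2m-1$
  diagonals on which $i+j$ is constant, their product telescopes to at
  most $n\le K^k$. So each diagonal has fewer than $k$ pairs that are
  not good. Hence some $j$ occurs in fewer than $2k$ such pairs, and in
  at least $m-2k=2k$ good ones.
\end{proof}

For prefix routing we need $k$ large sets of sites lying one below the
other. This takes an argument, because nearly all the sites in a ball
might have the same height.

\begin{lemma}\label{le:slabs}
  Let $r=\rho_j$ be a regular radius of level $h$ at $v$, and suppose
  $f(v)\ge64r$. Then there are indices $0\le i_0,\dots,i_{k-1}\le h$
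  and slabs $S_a\subseteq X_{i_a}\cap B(v,2r)$, for $0\le a<k$, such
  that
  \[
    |S_a|\ge N_v(i_a,j+1)/Q,\qquad\text{and}\qquad
    \max_{S_a}f\le\min_{S_{a-1}}f-W\ \text{ if }a\ge1 .
  \]
\end{lemma}

\begin{proof}
  Since $\rho_j\le f(v)<n$, we have $h<j\le J$. Let
  $\omega=\rho_{h-m}$, and call $\lfloor f(x)/\omega\rfloor$ the
  \emph{band} of $x$. At most $4r/\omega+2\le6\cdot64^{2m}$ bands occur
  in $B(v,2r)$.

  Take $i$ with $h-m<i\le h$ and $(i,j)$ good at $v$. From each $x\in
  X_i\cap B(v,r)$ go $\rho_i/4$ steps along a shortest path to $t$. Let
  $g(x)$ be a point of $X_{i-1}$ within $2\rho_{i-1}=\rho_i/32$ of the
  vertex reached. Since $d(x,g(x))<\rho_i/2$, the map $g$ is injective
  and takes its values in $B(v,2r)$. Also
  \[
    |f(x)-f(g(x))-\rho_i/4|\le\rho_i/32 .
  \]
  By the pigeonhole principle, the bands of $x$ and $g(x)$ form the
  same pair $(\beta_i,\beta_i')$ for at least
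  \[
    \frac{N_v(i,j)}{36\cdot64^{4m}}\ge\frac{N_v(i-1,j+1)}{Q}
  \]
  points $x$. As $X_i\subseteq X_{i-1}$ and $g$ is injective, each of
  these two bands contains at least that many points of $X_{i-1}\cap
  B(v,2r)$. Since $\omega\le\rho_i/64$, we also have
  \begin{equation}\label{eq:gap}
    \rho_i/8\le(\beta_i-\beta_i')\,\omega\le\rho_i/2 .
  \end{equation}

  Form a multigraph on the integers with an edge $\{\beta_i,\beta_i'\}$
  for each such $i$. In a cycle, the longest edge is at most as long as
  all the others together. This is ruled out by (\ref{eq:gap}), because
  $\sum_{i'<i}\rho_{i'}/2<\rho_i/8$. The multigraph is thus a forest
  with at least $2k$ edges, and its edges have more than $2k$ distinct
  endpoints.

  List these endpoints in decreasing order and take every second one,
  until $k$ bands have been taken. If the $a$th of them, counting from
  zero, is an endpoint of the edge for $i$, let $i_a=i-1$ and let $S_a$
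  consist of the points of $X_{i-1}\cap B(v,2r)$ in that band. Heights
  in different chosen bands differ by more than $\omega\ge W$.
\end{proof}

\subsection{A Single Leap}

Suppose the message has just arrived at $u_0$. By a \emph{wait} for a
set $S$ we mean the following procedure, which lasts at most $W$ steps.
If the current vertex has a shortcut into $S$, take it and stop.
Otherwise move to a neighbor in $G$ of smaller height and repeat. The
wait is \emph{valid} if
\begin{enumerate}
\item[(i)] $f(z)\le f(u_0)-W$ for all $z\in S$, and
\item[(ii)] $\varphi_u(S)\ge p$ for all $u$ with $d(u,u_0)<W$.
\end{enumerate}
In a valid wait, each vertex whose shortcuts are examined lies strictly
above the nonempty set $S$. It is therefore not $t$, and all steps are
monotone. A monotone route never returns to a vertex, so the examined
shortcuts are independent of the past. Given the past, a valid wait
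fails to reach $S$ with probability at most
\begin{equation}\label{eq:fail}
  (1-p)^{qW}\le n^{-2}.
\end{equation}

\begin{lemma}\label{le:leap}
  Let $r=\rho_j$ be a regular radius of level $h$ at $v$, with
  $f(v)\ge64r$. Let $u_0\in B(v,17r)$ and $y\in X_h\cap B(v,17r)$
  satisfy
  \[
    f(u_0)\ge f(v)+3r,\qquad f(y)\le f(v)-3r .
  \]
  Then there is a sequence of at most $k+1$ waits, starting at $u_0$
  and ending with a wait for $\{y\}$, each of which is valid if the
  earlier ones succeed.
\end{lemma}

\begin{proof}
  Take the slabs of Lemma \ref{le:slabs}. Put $N_a=N_v(i_a,j+1)$ and
  $N=N_v(h,j+1)$, so that $N_a\ge N$. Let $b$ be the largest
  $a\in\{1,\dots,k-1\}$ with $NK^{-a}\ge Q\Lambda$, or $b=0$ if there
  is none. Then
  \begin{equation}\label{eq:last}
    NK^{-b}\le Q\Lambda K .
  \end{equation}
  This follows from the choice of $b$ if $b<k-1$, and from $N\le K^k$
  if $b=k-1$. Let $w_a$ be the first $a$ symbols of the label of $y$.
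  We wait in turn for
  \[
    S_0,\quad S_1[w_1],\quad\dots,\quad S_b[w_b],\quad\{y\}.
  \]
  Condition (i) holds by Lemma \ref{le:slabs} and the assumptions on
  $u_0$ and $y$, since the slabs lie in $B(v,2r)$ and $W\le r$.

  For (ii), let $u$ be at distance less than $W$ from the start of one
  of the waits, and let $x=\pi(u)$. In the first wait,
  $d(x,u_0)<W+\rho_0\le r$. In a later wait, $x$ is the site at which
  the wait started. In both cases $x\in B(v,18r)$, so
  \[
    B(v,18r)\subseteq B(x,36r)\subseteq B(v,\rho_{j+1}).
  \]
  Algorithm \ref{alg:main} chooses each triple with probability
  $1/(k(J+1)^2)$. It is therefore enough to name, for each wait, a
  triple whose pool has at least a fraction $1/(6Q\Lambda K)$ of its
  elements in the awaited set.

  For the first wait use $(i_0,j,0)$. The pool contains $S_0$ and has
  at most $N_0$ elements, so the fraction is at least $1/Q$.

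  In the wait for $S_a[w_a]$, with $1\le a\le b$, the label of $x$
  begins with $w_{a-1}$. Use $(i_a,j,a-1)$, whose pool contains
  $S_a[w_a]$. We have $|S_a|K^{-a}\ge N_aK^{-a}/Q\ge\Lambda$. By Lemma
  \ref{le:labels}, the awaited set has at least $N_aK^{-a}/(2Q)$
  elements and the pool has at most $3N_aK^{1-a}$. The fraction is at
  least $1/(6QK)$.

  In the last wait the label of $x$ begins with $w_b$. Use $(h,j,b)$.
  The pool contains $y$, and by Lemma \ref{le:labels} and
  (\ref{eq:last}) it has at most $3Q\Lambda K$ elements.
\end{proof}

\subsection{Chaining the Leaps}

The regular radius may vary wildly along a shortest path, and a leap
over a vertex has to begin at a distance comparable to its radius. The
next lemma shows that, with some planning, this never leaves the
message stranded.

\begin{lemma}\label{le:chain}
  Let $L\ge1$ and $D\ge2L$ be integers. For each integer $c\in[L,D-L]$
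  let $r_c$ be a positive integer with $r_c\le\min\{c,D-c\}/64$. For
  integers $e$ and $e'$, write $e\to e'$ if there is such a $c$, called
  a \emph{center} of the arrow, with
  \[
    5r_c\le c-e\le15r_c\qquad\text{and}\qquad5r_c\le e'-c\le15r_c .
  \]
  Then there is a sequence $e_0\to e_1\to\dots\to e_\ell$ with $0\le
  e_0\le L$ and $D-L<e_\ell\le D$.
\end{lemma}

\begin{proof}
  Call an integer \emph{reachable} if it lies in $[0,L]$ or is obtained
  from such an integer by following arrows. All reachable integers lie
  in $[0,D]$. Let $z$ be the largest, and suppose for a contradiction
  that $z\le D-L$. Put $r=r_z$. No integer of $[z-15r,z-5r]$ is
  reachable, since otherwise $z+5r$ would be. As $z-5r\ge0$, this
  forces $z-5r>L$.

  Let $e'$ be the least reachable integer above $z-5r$. Since $e'>L$,
  there is an arrow $e\to e'$ with $e$ reachable, and by minimality
  $e<z-15r$. Let $c$ be a center of this arrow. All integers of
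  $[c+5r_c,c+15r_c]$ are reachable. This interval contains $e'$ but not
  $z-5r$, so it is contained in $(z-5r,z]$. Comparing lengths gives
  $r_c<r/2$. On the other hand,
  \[
    20r_c\ge(c+5r_c)-e>(z-5r)-(z-15r)=10r,
  \]
  which is a contradiction.
\end{proof}

We can now prove the upper bound. Recall $\lambda$ from
(\ref{eq:lambda}).

\begin{theorem}\label{th:upper}
  There is an absolute constant $C$ such that, for all $n\ge2$ and
  $q\ge1$,
  \[
    \tau(n,q)\le C\,2^{C\lambda}\log n .
  \]
  The bound is achieved by a memoryless rule.
\end{theorem}

\begin{proof}
  We first show that for every $1\le k\le\sqrt{\log n}$, Algorithm
  \ref{alg:main} admits a monotone decentralized rule with expected
  time at most
  \begin{equation}\label{eq:time}
    W\,2^{O(k)}\log n .
  \end{equation}
  Fix a shortest path $s=P_0,P_1,\dots,P_D=t$, and let
  $L=\rho_{2m+1}=W2^{O(k)}$. If $D<2L$, walk along this path.

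  Otherwise, for each integer $c\in[L,D-L]$ put
  $\delta(c)=\min\{c,D-c\}$. Let $h(c)$ be the largest $h$ with
  $\rho_{h+m+1}\le\delta(c)$, so that $h(c)\ge m$. Using Lemma
  \ref{le:regular}, choose a regular radius $r_c$ of level $h(c)$ at
  $P_c$. Then
  \begin{equation}\label{eq:radius}
    64^{-m-1}\delta(c)<\rho_{h(c)+1}\le r_c\le\delta(c)/64 .
  \end{equation}
  Take $e_0\to\dots\to e_\ell$ from Lemma \ref{le:chain}, with centers
  $c_1<\dots<c_\ell$. Put $y_0=P_{e_0}$, and for $g\ge1$ choose $y_g\in
  X_{h(c_g)}$ within $2\rho_{h(c_g)}$ of $P_{e_g}$. None of these
  choices depends on the shortcuts.

  The message walks to $y_0$, leaps from $y_{g-1}$ to $y_g$ for
  $g=1,\dots,\ell$ by Lemma \ref{le:leap} with $v=P_{c_g}$, and then
  walks to $t$. If a wait fails, it walks to $t$ at once. All walking
  is along shortest paths, so the route is monotone.

  We check that Lemma \ref{le:leap} applies. Write $r=r_{c_g}$. By
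  (\ref{eq:radius}), $f(P_{c_g})\ge64r$. By the definition of the
  arrows, the other assumptions follow from
  \[
    d(y_g,P_{e_g})\le2r\qquad\text{and}\qquad
    d(y_{g-1},P_{e_{g-1}})\le2r .
  \]
  The first inequality is immediate, and so is the second when $g=1$.
  For $g\ge2$,
  \[
    \delta(c_{g-1})-\delta(c_g)\le c_g-c_{g-1}
    \le\tfrac{15}{64}\big(\delta(c_{g-1})+\delta(c_g)\big).
  \]
  Hence $\delta(c_{g-1})<2\delta(c_g)$, so $h(c_{g-1})\le h(c_g)+1$,
  and $d(y_{g-1},P_{e_{g-1}})\le2\rho_{h(c_g)+1}\le2r$.

  Next we count steps. The first walk has length at most $L$. Since
  $49r_{c_\ell}\le D-e_\ell<L$, the last has length at most
  $D-e_\ell+2r_{c_\ell}<2L$. By (\ref{eq:radius}),
  $c_{g+1}-c_g>64^{-m-1}\delta(c_g)$. For each integer $z\ge0$, the
  positions with $2^z\le\delta(c)<2^{z+1}$ are covered by two intervals
  of length $2^z$, and so include at most $2(64^{m+1}+1)$ centers. Thus
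  $\ell\le2^{O(k)}\log n$.

  A monotone route has fewer than $n$ steps, and therefore fewer than
  $n$ waits. By (\ref{eq:fail}), some wait fails with probability at
  most $1/n$, which adds at most 1 to the expected time. The expected
  time is at most $3L+(k+1)W\ell+1$, which proves (\ref{eq:time}).

  It remains to choose $k$. If $\log q\ge500\sqrt{\log n}$, take
  $k=\lceil250\log n/\log q\rceil$. Then $k\le\sqrt{\log n}$ and
  $k=O(\lambda+1)$. Also $K\le n^{2/k}\le q^{1/125}$, so $W=1$ by
  (\ref{eq:W}). Otherwise take $k=\lfloor\sqrt{\log n}\rfloor$. Then
  $W\le K^{125}=2^{O(\sqrt{\log n})}$, while $\lambda\ge\sqrt{\log
  n}/501$. In both cases (\ref{eq:time}) is $2^{O(\lambda+1)}\log n$.
  Lemma \ref{le:memory} gives a memoryless rule that is no slower.
\end{proof}

\section{Optimality}

The following is the argument of Fraigniaud, Lebhar and Lotker
\cite{fll}. We include it to confirm that it covers all monotone rules,
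and to record its dependence on $q$.

\begin{theorem}\label{th:lower}
  For all $n\ge2$ and $q\ge1$, $\ \tau(n,q)\ge2^{\lambda/4-2}$.
\end{theorem}

\begin{proof}
  We may assume $\lambda\ge8$. Let $R=2^{\lfloor\lambda/4\rfloor}$ and
  $\nu=\lceil\log(2qR)\rceil$. Take the torus $\Z_{4R}^{\nu}$, in which
  two distinct vertices are adjacent if they differ by at most 1 in
  every coordinate. Since $\log(4R)\le\lambda/2$ and $\nu\le\log
  q+\sqrt{\log n}$, it has at most $n$ vertices. Attach leaves to the
  origin until there are exactly $n$.

  Fix any outcome of the shortcuts. Choose $s$ in the torus and
  $\sigma\in\{-1,1\}^\nu$ independently and uniformly, and put
  $P_i=s+i\sigma$ and $t=P_R$. Let $0\le i<R$. If a torus vertex $z$ is
  closer to $t$ than $P_i$ is, then for every $c$ the $c$th coordinate
  of $z-P_i$ lies in $\sigma_c\cdot\{1,\dots,2R-1\}$ modulo $4R$. For
  given $P_i$ and $z$, this holds for at most one $\sigma$. The same
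  conclusion holds for a leaf $z$, since a leaf is closer only if the
  origin is. Moreover, $P_{i+1}$ is the only neighbor of $P_i$ that is
  closer to $t$.

  The vertex $P_i$ is independent of $\sigma$, so it has a shortcut
  leading closer to $t$ with probability at most $q2^{-\nu}\le1/(2R)$.
  With probability at least $1/2$, the only monotone route from $s$ to
  $t$ is thus $P_0,\dots,P_R$. Averaging over the shortcuts, we find a
  pair $(s,t)$ with expected time at least $R/2\ge2^{\lambda/4-2}$.
\end{proof}

\begin{corollary}
  We have $\tau(n,1)=2^{\Theta(\sqrt{\log n})}$. For $q=q(n)$, we have
  $\tau(n,q)=(\log n)^{O(1)}$ if and only if $q=n^{\Omega(1/\log\log
  n)}$. For fixed $\varepsilon>0$ and $q\ge n^\varepsilon$, we have
  $\tau(n,q)=O(\log n)$.
\end{corollary}

\begin{proof}
  Apply Theorems \ref{th:upper} and \ref{th:lower}. If $q=1$ then
  $\lambda=\sqrt{\log n}$. The condition $\lambda=O(\log\log n)$ is
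  equivalent to $\log q=\Omega(\log n/\log\log n)$. If $q\ge
  n^\varepsilon$ then $\lambda\le1/\varepsilon$.
\end{proof}

\section{Conclusion}

With one well-chosen random shortcut per vertex, monotone decentralized
search takes $2^{\Theta(\sqrt{\log n})}$ steps in the worst base graph.
No graph is more than polynomially harder to search than the
high-dimensional torus.

Several questions remain. We have not tried to optimize the constant in
the exponent, and do not know whether $\tau(n,1)=2^{(1+o(1))\sqrt{\log
n}}$. Nor do we know whether the factor $\log n$ in Theorem
\ref{th:upper} is needed when $q$ is a power of $n$. Finally, our
distribution is more elaborate than that of \cite{fg}, and our rule
uses more of the base graph than the distances of the contacts. It
would be interesting to know whether unmodified greedy routing can also
achieve $2^{O(\sqrt{\log n})}$.

\end{document}
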